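\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\charf}{\operatorname{char}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Germs of representations of $GL_n(D)$ by descent on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a finite dimensional central division algebra over a non-archimedean local field of residual characteristic $p$, and let $R$ be a field of characteristic other than $p$. Henniart and Vign\'eras proved that, on a small enough open subgroup, a finite length smooth $R$-representation of $G=GL_n(D)$ is a unique integral combination of the representations induced from the trivial character of the parabolic subgroups of $G$, and that the coefficients at the minimal partitions of the support are positive. We give a short direct proof, the same for all $p$, $D$ and $R$. It assumes no germ expansion, and uses no orbital integral and no classification of representations. Its main step replaces a lattice $L$ of $D^n$ by $L+xL$, for a matrix $x$. The proof also gives an explicit congruence subgroup on which the expansion holds.
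\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a non-archimedean local field $F$ of residual characteristic $p$, a central division $F$-algebra $D$ of dimension $d^2$, and a field $R$ with $\charf_R\neq p$. We are concerned with the smooth $R$-representations of $G=GL_n(D)$. On an open pro-$p$ subgroup $K$, an admissible representation $\pi$ is a direct sum of irreducible representations with finite multiplicities; the family of these multiplicities is written $[\pi]_K$. One would like to describe $[\pi]_K$, for small $K$, by finitely many integers.

A partition $\lambda$ of $n$ gives an upper block triangular subgroup $P_\lambda$ of $G$, and the representation $\pi_\lambda=\ind_{P_\lambda}^G1$ on the locally constant functions $G/P_\lambda\to R$. Partitions are ordered by dominance. The following is the main theorem of G.~Henniart and M.-F.~Vign\'eras in \cite{HV} (Theorem 1.3 there).

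\begin{theorem}\label{main}
Let $\pi$ be a smooth $R$-representation of $G$ of finite length. There is exactly one function $c_\pi$, from the partitions of $n$ to $\mathbb Z$, such that
\begin{equation}\label{germ}
[\pi]_K=\sum_\lambda c_\pi(\lambda)\,[\pi_\lambda]_K
\end{equation}
for some open pro-$p$ subgroup $K$ of $G$. We have $c_\pi(\lambda)>0$ for each minimal element $\lambda$ of the support of $c_\pi$.
\end{theorem}

Our aim is an elementary proof. It yields a more precise statement, in which $O_D$ is the maximal order of $D$ and $p_F$ is a uniformizer of $F$.

\begin{theorem}\label{range}
Let $s\geq 1$ be an integer and $K=1+p_F^sM_n(O_D)$. If an admissible $R$-representation $\pi$ of $G$ is generated by its $K$-fixed vectors, then the conclusions of Theorem \ref{main} hold for $\pi$, and \eqref{germ} is valid on that group $K$.
\end{theorem}

Theorem \ref{range} contains Theorem \ref{main}. Indeed a representation of finite length is finitely generated, so it is generated by its $K$-fixed vectors when $s$ is large. It is also admissible, because every irreducible smooth $R$-representation of $G$ is admissible when $\charf_R\ne p$ (\cite[II.2.8]{V96}, and \cite{HV22} for arbitrary $R$); this fact is already needed to give a meaning to \eqref{germ}.

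\bigskip
{\bf Earlier proofs.} For $R=\mathbb C$, \eqref{germ} is a form of the germ expansion of the character of $\pi$. That expansion goes back to R.~Howe \cite{Howe74} for $GL_n(F)$ and to Harish-Chandra \cite{HC} for reductive groups, when $\charf_F=0$; B.~Lemaire \cite{L04} obtained it for $GL_n(D)$ in any characteristic. The proof in \cite{HV} starts from Lemaire's theorem and identifies the Fourier transforms of the nilpotent orbital integrals with the characters of the $\pi_\lambda$. It then passes from $\mathbb C$ to other fields in several stages, using the work of A.~M\'inguez and V.~S\'echerre \cite{MS14} on modular representations.

C.-C.~Tsai \cite{T25a} has since found a quicker way to change coefficients, for any reductive group: he lifts the restrictions of $\pi$ to small compact subgroups to characteristic $0$. He then applies the theorem of Harish-Chandra if $\charf_F=0$, or that of S.~DeBacker \cite{DB02} under hypotheses on $p$. In \cite{T25b} he obtains an expansion for the multiplicities of degenerate Moy-Prasad types when $p$ is very large. For complex representations and large $p$, J.-L.~Waldspurger \cite{W95} and DeBacker \cite{DB02} give a larger domain of validity than Theorem \ref{range}, which on the other hand has no condition on $p$.

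\bigskip
{\bf The method.} Let $\mathcal E$ be the complex vector space spanned by the traces on $K$ of the representations in Theorem \ref{range}, lifted to $\mathbb C$ (\S\ref{s:trace}). We show in \S\ref{s:descent} that $\dim\mathcal E$ is at most the number of partitions of $n$. For this we evaluate traces on functions $f_{L,x}$, indexed by a lattice $L$ of $D^n$ and a matrix $x\in M_n(D)$. The value at $(L,x)$ is an average of values at pairs $(L+xL,x')$, and this step does not increase the length of $(L+xL)/L$. Linear algebra then reduces us to the case where $x$ stabilizes $L$ and is nilpotent modulo $P_D$, the maximal ideal of $O_D$. Such pairs are classified by Jordan's theorem. In \S\ref{s:pi} we find characters of subgroups of $K$ whose multiplicities in the $\pi_\lambda$ form a unitriangular matrix. So the $\pi_\lambda$ give a basis of $\mathcal E$, and the same matrix gives uniqueness, integrality and positivity (\S\ref{s:proof}).

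Several of these ideas are borrowed. The lifted trace is that of \cite{T25a}. The use of $X\mapsto 1+X$ and the intertwining argument of Lemma \ref{support} come from Howe; see \cite[Theorem 3]{T25a} for that argument with modular coefficients. The plan of bounding a space of invariant distributions by descent, and then counting nilpotent orbits, is that of \cite{Howe74}, \cite{W95} and \cite{DB02}. Lemma \ref{test} is a variant of \cite[Lemma 6]{Howe74} and \cite[Lemma 6.2]{HV}, with a group chosen so that multiplicity one needs no matrix computation; we conjugate it by a diagonal element as in \cite{Rodier} and \cite{MW87}. Finally, the lattices $L+xL$ and the strings of \S\ref{ss:strings} have analogues in the reduction theory of linear differential systems \cite{GL73}, \cite{Moser}. Our contribution is the descent itself: Lemmas \ref{exchange} and \ref{string}, and the proof of Proposition \ref{descent}.

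No result on germ expansions is used. Apart from admissibility, we quote only the duality \eqref{dual0}, the lifting of representations of finite $p$-groups, and the Iwasawa and Iwahori decompositions. The results of \cite{HV} on Whittaker models and on the Jacquet-Langlands correspondence are not considered here.

\section{Notations}\label{s:not}

We write $O_F$, $P_F$ for the ring of integers of $F$ and its maximal ideal, $p_D$ for a generator of $P_D$, and $k_D=O_D/P_D$. The finite field $k_D$ has $q^d$ elements, where $q=|O_F/P_F|$, and $p_FO_D=P_D^d$. Put $K_0=GL_n(O_D)$ and $K_j=1+M_n(P_D^j)$ for $j\geq1$. The integer $s\geq 1$ is fixed, and
$$t=p_F^s,\qquad K=K_{ds}=1+tM_n(O_D).$$

\subsection{Lattices}
The algebra $\mathfrak g=M_n(D)$ acts on the right $D$-vector space $E=D^n$. A lattice is a finitely generated $O_D$-submodule spanning $E$. Every lattice is of the form $gL_0$, with $g\in G$ and $L_0=O_D^n$. For lattices $L,L'$ we put
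$$\Hom(L,L')=\{X\in\mathfrak g\mid XL\subset L'\},\qquad \mathfrak a_L=\Hom(L,L),\qquad \mathfrak r_L=\Hom(L,LP_D).$$
Thus $\mathfrak r_L$ is an ideal of the ring $\mathfrak a_L$, with quotient $\End_{k_D}(L/LP_D)$. Each $y\in\mathfrak r_L$ is topologically nilpotent, meaning that $y^i\to0$. The groups
$$K(L)=1+t\,\mathfrak a_L\subset 1+\mathfrak r_L$$
are the conjugates of $K=K(L_0)$, since $K(gL)=gK(L)g^{-1}$.

Choose a character $\psi:F\to\mathbb C^*$, trivial on $P_F$ and non-trivial on $O_F$. With $\trd$ the reduced trace, the symmetric pairing $\langle X,Y\rangle=\psi(\trd(XY))$ identifies $\mathfrak g$ with its Pontryagin dual. We have \cite[X, \S2, Proposition 5]{Weil}
\begin{equation}\label{dual0}
\{a\in D\mid \psi(\trd(aO_D))=1\}=P_D .
\end{equation}
So the orthogonal of $\mathfrak a_L$ is $\mathfrak r_L$. If $L'=gL$, then $\Hom(L,L')=g\mathfrak a_L$ has orthogonal $\mathfrak r_Lg^{-1}$, that is
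\begin{equation}\label{dual}
\Hom(L,L')^\perp=\Hom(L',LP_D).
\end{equation}
Integrals over a compact additive subgroup of $\mathfrak g$ are taken for the Haar measure of total mass $1$.

\subsection{Partitions}
Let $\mathfrak P(n)$ be the set of partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_r>0)$ of $n$. We write $\mu\leq\lambda$ when $\mu_1+\dots+\mu_i\leq\lambda_1+\dots+\lambda_i$ for all $i$.

Cutting the canonical basis of $E$ into consecutive blocks of sizes $\lambda_1,\dots,\lambda_r$ gives $E=E_1\oplus\dots\oplus E_r$. The group $P_\lambda$ is the stabilizer of the flag $(E_1\oplus\dots\oplus E_i)_i$. We denote by $\mathfrak p_\lambda$, $\mathfrak n_\lambda$, $\mathfrak n_\lambda^-$ the block matrices which are upper, strictly upper, strictly lower triangular, and put $N_\lambda^-=1+\mathfrak n_\lambda^-$. A notation such as $\mathfrak p_\lambda(O_D)$ indicates where the entries lie. We have the decompositions
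\begin{equation}\label{Iw}
G=K_0P_\lambda,\qquad K_1=(K_1\cap N_\lambda^-)(K_1\cap P_\lambda).
\end{equation}

Let $A_\lambda\in\mathfrak n_\lambda(O_D)$ vanish on $E_1$ and send the $j$-th basis vector of $E_i$ to the $j$-th basis vector of $E_{i-1}$, for $i\geq2$. A bar denoting reduction modulo $P_D$, the kernel of $\bar A_\lambda^i$ is spanned by the first $\lambda_1+\dots+\lambda_i$ basis vectors of $k_D^n$. By Jordan's theorem, every nilpotent matrix in $M_n(k_D)$ is conjugate to some $\bar A_\lambda$.

Let $z_\lambda\in P_\lambda$ act on $E_i$ by $t^i$. Conjugation by $z_\lambda$ multiplies the block $E_i\to E_{i'}$ of a matrix by $t^{i'-i}$. Hence
\begin{equation}\label{contract}
z_\lambda\,\mathfrak n_\lambda^-(P_D)\,z_\lambda^{-1}\subset t\,\mathfrak n_\lambda^-(P_D),\qquad
z_\lambda\,t^nM_n(O_D)\,z_\lambda^{-1}\subset tM_n(O_D).
\end{equation}

\section{Trace of an admissible representation on a pro-$p$ subgroup}\label{s:trace}

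\subsection{The coefficient field}
The equality \eqref{germ} on an open pro-$p$ subgroup $H$ says that
$$\dim_R\Hom_H(\rho,\pi)=\sum_\lambda c_\pi(\lambda)\dim_R\Hom_H(\rho,\pi_\lambda)$$
for all finite dimensional smooth $R$-representations $\rho$ of $H$. Scalar extension to an algebraic closure of $R$ preserves these dimensions, so \eqref{germ} over that closure implies \eqref{germ} over $R$. The converse is clear, since \eqref{germ} becomes an isomorphism once the negative terms are moved to the left. The hypotheses of Theorem \ref{range} are stable under scalar extension too. So from now on {\it we assume that $R$ is algebraically closed}.

\subsection{Lifting}
Identify the roots of unity of $p$-power order in $R$ with those in $\mathbb C$, by a fixed group isomorphism. Let $\Gamma$ be a finite $p$-group and $\rho$ a finite dimensional $R$-representation of $\Gamma$. There is a complex representation $\tilde\rho$, unique up to isomorphism, such that $\rho(\gamma)$ and $\tilde\rho(\gamma)$ have the same eigenvalues, with multiplicities, for every $\gamma\in\Gamma$. The map $\rho\mapsto\tilde\rho$ is bijective on isomorphism classes. For this see \cite[\S15.5 and \S18]{Serre} if $\charf_R>0$, and \cite[\S12.3]{Serre} if $\charf_R=0$.

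From its definition, lifting commutes with direct sums, restriction and inflation, and sends the permutation representation on a finite $\Gamma$-set to the complex permutation representation on that set. It therefore preserves irreducibility, multiplicities, and the dimension of the fixed vectors under any subgroup.

Let now $\pi$ be an admissible $R$-representation of $G$, and $H$ an open pro-$p$ subgroup. Lifting each irreducible summand of $\pi|_H$ gives an admissible complex representation $\tilde\pi_H$ of $H$. Its isomorphism class is compatible with restriction to open subgroups of $H$, and with conjugation by $G$. Fix a Haar measure $dg$ on the unimodular group $G$. For a locally constant function $f:G\to\mathbb C$ with support in $H$, put
$$\Theta_\pi(f)=\trace\tilde\pi_H(f),\qquad \tilde\pi_H(f)=\int_Hf(g)\,\tilde\pi_H(g)\,dg.$$
If the support of $f$ also lies in another open pro-$p$ subgroup $H'$, then $H$ and $H'$ both give the same number as $H\cap H'$. So $\Theta_\pi(f)$ does not depend on $H$, and it is unchanged when $f$ is conjugated by an element of $G$.

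For an irreducible smooth complex representation $\sigma$ of $H$, the multiplicity of $\sigma$ in $\tilde\pi_H$ is
\begin{equation}\label{mult}
m(\sigma,\pi)=\vol(H)^{-1}\,\Theta_\pi(\overline{\trace\sigma}),
\end{equation}
where the bar here is complex conjugation. These integers determine $[\pi]_H$.

\section{Descent on lattices}\label{s:descent}

Let $\mathcal C$ be the class of admissible $R$-representations of $G$ generated by their $K$-fixed vectors. The space of such a representation is spanned by the vectors fixed by the various groups $K(M)$, where $M$ runs through the lattices.

For a lattice $L$ and $x\in\mathfrak g$, let $f_{L,x}$ be the function on $G$ which vanishes outside $K(L)$ and satisfies
$$f_{L,x}(1+tY)=\langle x,Y\rangle\qquad(Y\in\mathfrak a_L).$$
As $x$ varies, we get in this way all the characters of the additive group $\mathfrak a_L$. So the $f_{L,x}$ span the space $C^\infty(K(L);\mathbb C)$ of locally constant functions on $K(L)$.

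In this section $\Theta$ is a finite complex linear combination of traces $\Theta_\pi$ with $\pi\in\mathcal C$, and
$$T(L,x)=\Theta(f_{L,x}).$$
By \eqref{dual} and the invariance of $\Theta$,
\begin{equation}\label{inv}
T(L,x+b)=T(L,x)=T(gL,gxg^{-1})\qquad(b\in\mathfrak r_L,\ g\in G).
\end{equation}
Our goal is the following result.

\begin{proposition}\label{descent}
If $T(L_0,A_\lambda)=0$ for all $\lambda\in\mathfrak P(n)$, then $\Theta$ vanishes on $C^\infty(K;\mathbb C)$.
\end{proposition}

\subsection{Two properties of $T$}

\begin{lemma}\label{support}
If $T(L,x)\neq0$, there are $k\in K(L)$ and $b\in\mathfrak r_L$ such that $y=xk-b$ is topologically nilpotent.
\end{lemma}

\begin{proof}
Write $f=f_{L,x}$. There are $\pi\in\mathcal C$ and an irreducible summand $\rho$ of $\pi|_{K(L)}$ with $\tilde\rho(f)\neq0$. As $\rho$ is a quotient of $\pi|_{K(L)}$, it has a non-zero vector fixed by $K(L)\cap K(M)$ for some lattice $M$. Then $\tilde\rho$ has such a vector $w$ as well. The translates of $w$ span $\tilde\rho$. Replacing $w$ and $M$ by their translates under one element of $K(L)$, we may thus assume that $\tilde\rho(f)w\neq0$.

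Consequently $f$ has a non-zero integral on some coset $kH$, where $k\in K(L)$ and $H=K(L)\cap K(M)=1+t(\mathfrak a_L\cap\mathfrak a_M)$. The bijection $Z\mapsto1+tZ$ from $\mathfrak a_L\cap\mathfrak a_M$ to $H$ respects Haar measures. Since $k(1+tZ)=k+tkZ$, we have
$$f(k(1+tZ))=f(k)\,\langle xk,Z\rangle .$$
So the character $Z\mapsto\langle xk,Z\rangle$ of $\mathfrak a_L\cap\mathfrak a_M$ is trivial, that is, $xk\in(\mathfrak a_L\cap\mathfrak a_M)^\perp=\mathfrak r_L+\mathfrak r_M$. Write $xk=b+y$ with $b\in\mathfrak r_L$ and $y\in\mathfrak r_M$.
\end{proof}

\begin{lemma}\label{exchange}
For any pair $(L,x)$, and $L'=L+xL$, we have
$$T(L,x)=\int_{\mathfrak r_L}T(L',x+b)\,db .$$
\end{lemma}

\begin{proof}
Let $\phi$ be the product of $f_{L,x}$ and the characteristic function of $K(L)\cap K(L')$. We show that both sides are equal to $\Theta(\phi)$. All the averages below are finite sums.

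For $Y\in\mathfrak a_{L'}$, the average of $\langle x+b,Y\rangle$ over $b\in\mathfrak r_L$ is $\langle x,Y\rangle$ if $Y\in\mathfrak a_L$, and $0$ if not. So the average of the $f_{L',x+b}$ is $\phi$. This settles the right side.

Let $Z\in\Hom(L',LP_D)$ and $g=1+Z$. As $L'$ contains $L$ and $xL$, both $Z$ and $Zx$ are in $\mathfrak r_L$. Hence $gL=L$, and
$$g^{-1}xg=xg-g^{-1}(Zx)g\equiv x+xZ\pmod{\mathfrak r_L}.$$
By \eqref{inv}, $T(L,x)=T(L,x+xZ)$. Now let $Y\in\mathfrak a_L$. By \eqref{dual}, the average over $Z$ of
$$\langle x+xZ,Y\rangle=\langle x,Y\rangle\,\langle Z,Yx\rangle$$
is $\langle x,Y\rangle$ if $YxL\subset L'$, and $0$ if not. As $YL\subset L$, the condition $YxL\subset L'$ is equivalent to $YL'\subset L'$. So the average of the $f_{L,x+xZ}$ is $\phi$, and $T(L,x)=\Theta(\phi)$.
\end{proof}

\subsection{Strings}\label{ss:strings}
A {\bf string} of length $e$ for $(L,x)$ is a sequence $v_0,\dots,v_e$ of vectors of $L$ such that
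$$v_0,v_e\in LP_D,\qquad v_1\notin LP_D,\qquad xv_i\equiv v_{i+1}\pmod{LP_D}\quad\text{for }0\leq i<e.$$
These conditions force $e\geq2$.

\begin{example}
Take $n=2$, with canonical basis $(\epsilon_1,\epsilon_2)$, and $x=p_F^{-j}A_{(1,1)}$ with $j\geq1$. Then $(\epsilon_2p_F^j,\,\epsilon_1,\,0)$ is a string for $(L_0,x)$.
\end{example}

\begin{lemma}\label{string}
If $T(L,x)\neq0$ and $xL\not\subset L$, then $(L,x)$ has a string.
\end{lemma}

\begin{proof}
Take $y=xk-b$ as in Lemma \ref{support}. Since $kL=L$ and $bL\subset L$, we have $yL\not\subset L$. So there is $w\in LP_D$ with $yw\notin LP_D$.

The sequence $(y^iw)_{i\geq0}$ tends to $0$. Multiply $w$ on the right by the least non-negative power of $p_D$ which brings the whole sequence into $L$. The sequence then starts in $LP_D$, but does not stay in $LP_D$. Dropping some initial terms, we may assume that $w\in LP_D$ and $yw\notin LP_D$, with all the $y^iw$ in $L$.

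Choose $e\geq2$ with $y^ew\in LP_D$, and put $v_i=ky^iw$. As $k-1$ and $b$ are in $\mathfrak r_L$, we have modulo $LP_D$
$$v_i\equiv y^iw,\qquad xv_i=(y+b)y^iw\equiv y^{i+1}w\equiv v_{i+1}.$$
So $v_0,\dots,v_e$ is a string.
\end{proof}

\subsection{Proof of Proposition \ref{descent}}
It is enough to show that $T=0$. Call {\bf degree} of $(L,x)$ the length of the $O_D$-module $(L+xL)/L$. Suppose that $T\neq0$, and let $\delta$ be the least degree of a pair where $T$ does not vanish.

Assume first that $\delta=0$, so that $T(L,x)\neq0$ for some $x\in\mathfrak a_L$. The element $y$ of Lemma \ref{support} is congruent to $x$ modulo $\mathfrak r_L$, hence $x$ is nilpotent on $L/LP_D$. So there are $g\in G$ and $\lambda\in\mathfrak P(n)$ with $gL=L_0$ and $gxg^{-1}\in A_\lambda+\mathfrak r_{L_0}$. By \eqref{inv}, $T(L_0,A_\lambda)\neq0$, against the hypothesis.

Assume now that $\delta>0$. Each pair of degree $\delta$ where $T$ does not vanish has a string, by Lemma \ref{string}. Choose such a pair $(L,x)$, and a string $v_0,\dots,v_e$ for it, with $e$ as small as possible. Put $L'=L+xL$. Lemma \ref{exchange} gives $x'\in x+\mathfrak r_L$ with $T(L',x')\neq0$. Since $x'L\subset L'$, the matrix $x'$ induces a surjection
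\begin{equation}\label{surj}
L'/L\longrightarrow(L'+x'L')/L' .
\end{equation}
By the minimality of $\delta$, the pair $(L',x')$ has degree $\delta$ and \eqref{surj} is injective.

We claim that $v_1,\dots,v_e$ is a string for $(L',x')$. These vectors are in $L'$. As $x'-x\in\mathfrak r_L$, we have $x'v_i\equiv v_{i+1}$ modulo $LP_D$, and so modulo $L'P_D$. Also $v_e\in LP_D\subset L'P_D$, and
$$v_1\in xv_0+LP_D\subset xLP_D+LP_D=L'P_D.$$
It remains to see that $v_2\notin L'P_D$. The vector $v_1p_D^{-1}$ lies in $L'$ and not in $L$. As \eqref{surj} is injective, $x'v_1p_D^{-1}\notin L'$. Thus $x'v_1\notin L'P_D$, and therefore $v_2\notin L'P_D$.

This proves the claim. The new string has length $e-1$, which contradicts the choice of $e$. \qed

\section{The representations $\pi_\lambda$}\label{s:pi}

\begin{lemma}\label{gen}
For every $\lambda\in\mathfrak P(n)$, the representation $\pi_\lambda$ belongs to $\mathcal C$.
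\end{lemma}

\begin{proof}
It is admissible because $G/P_\lambda$ is compact. Identify $N_\lambda^-$ with an open subset of $G/P_\lambda$. By \eqref{Iw}, the characteristic function of $N_1=K_1\cap N_\lambda^-$ is fixed by $K_1$, hence by $K$. Among its translates are the characteristic functions of the cosets of $z_\lambda^iN_1z_\lambda^{-i}$ in $N_\lambda^-$, for $i\geq0$. These open subgroups of $N_\lambda^-$ are arbitrarily small by \eqref{contract}. So the translates span a space containing all locally constant functions with compact support in $N_\lambda^-$. As the translates of $N_\lambda^-$ cover $G/P_\lambda$, that space is the whole of $\pi_\lambda$.
\end{proof}

\begin{lemma}\label{test}
For every $\lambda\in\mathfrak P(n)$, there are an open subgroup $H_\lambda$ of $K$ and a smooth character $\theta_\lambda:H_\lambda\to\mathbb C^*$ such that
$$m(\theta_\lambda,\pi_\lambda)=1,\qquad m(\theta_\lambda,\pi_\mu)=0\ \text{ unless }\mu\leq\lambda .$$
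\end{lemma}

\begin{proof}
Put $u=t^n$ and $\mathfrak h=\mathfrak n_\lambda^-(P_D)+uM_n(O_D)$. Then $\mathfrak h\subset M_n(P_D)$, and
$$\mathfrak h\mathfrak h\subset\mathfrak n_\lambda^-(P_D)\,\mathfrak n_\lambda^-(P_D)+uM_n(P_D)\subset\mathfrak h .$$
So $H=1+\mathfrak h$ is an open subgroup of $K_1$. As $A_\lambda E_i\subset E_{i-1}$, we have $A_\lambda\mathfrak n_\lambda^-\mathfrak n_\lambda^-\subset\mathfrak n_\lambda^-$, and $\trd$ vanishes on $\mathfrak n_\lambda^-$. Hence $u^{-1}A_\lambda$ is orthogonal to $\mathfrak h\mathfrak h$, and
$$\theta(1+Y)=\langle u^{-1}A_\lambda,Y\rangle\qquad(Y\in\mathfrak h)$$
defines a character of $H$. By \eqref{contract}, $z_\lambda Hz_\lambda^{-1}\subset K$. We take for $(H_\lambda,\theta_\lambda)$ the conjugate of $(H,\theta)$ by $z_\lambda$. Conjugation does not change the multiplicities, so we compute those of $\theta$.

The lift of $\pi_\mu|_H$ is the space of locally constant complex functions on $G/P_\mu$. So $m(\theta,\pi_\mu)$ is the number of $H$-orbits in $G/P_\mu$ on whose stabilizers $\theta$ is trivial. Let $kP_\mu$, with $k\in K_0$, be a point of such an orbit. Its stabilizer contains $1+u\,k\,\mathfrak p_\mu(O_D)\,k^{-1}$, so $k^{-1}A_\lambda k$ is orthogonal to $\mathfrak p_\mu(O_D)$. By \eqref{dual0} this means that $\bar k^{-1}\bar A_\lambda\bar k\in\mathfrak n_\mu(k_D)$. Let $W_i$ be spanned by the first $\mu_1+\dots+\mu_i$ basis vectors of $k_D^n$. We get
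$$\bar k\,W_i\subset\Ker\bar A_\lambda^i\qquad\text{for all }i,$$
and $\mu\leq\lambda$ follows on comparing dimensions.

If $\mu=\lambda$, then $\Ker\bar A_\lambda^i=W_i$ and the inclusions say that $\bar k\in P_\lambda(k_D)$. By \eqref{Iw},
$$k\in K_1P_\lambda=(K_1\cap N_\lambda^-)P_\lambda\subset HP_\lambda .$$
So only the orbit of the point $P_\lambda$ can contribute. It does contribute: $\theta$ is trivial on $H\cap P_\lambda$, because $A_\lambda\mathfrak p_\lambda\subset\mathfrak n_\lambda$.
\end{proof}

\section{Representations of $G$ near the identity}\label{s:proof}

\subsection{Proof of Theorem \ref{range}}
Let $\mathcal E$ be the complex vector space spanned by the restrictions to $C^\infty(K;\mathbb C)$ of the $\Theta_\pi$, for $\pi\in\mathcal C$. By Proposition \ref{descent}, $\dim\mathcal E\leq|\mathfrak P(n)|$. The traces of the $\pi_\mu$ give elements of $\mathcal E$, by Lemma \ref{gen}. They are linearly independent, by \eqref{mult} and Lemma \ref{test}. So they form a basis of $\mathcal E$.

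Let $\pi\in\mathcal C$. There are complex numbers $c_\pi(\mu)$ such that
\begin{equation}\label{theta}
\Theta_\pi=\sum_\mu c_\pi(\mu)\,\Theta_{\pi_\mu}\qquad\text{on }C^\infty(K;\mathbb C).
\end{equation}
Applying \eqref{mult} to $\theta_\lambda$, we obtain
\begin{equation}\label{triang}
m(\theta_\lambda,\pi)=c_\pi(\lambda)+\sum_{\mu<\lambda}c_\pi(\mu)\,m(\theta_\lambda,\pi_\mu)\qquad(\lambda\in\mathfrak P(n)).
\end{equation}
By induction on $\lambda$, every $c_\pi(\lambda)$ is an integer. If $\lambda$ is minimal in the support of $c_\pi$, then $c_\pi(\lambda)=m(\theta_\lambda,\pi)$ is a non-zero multiplicity, so it is positive. Applying \eqref{mult} to all the irreducible smooth representations of $K$ turns \eqref{theta} into \eqref{germ}.

Finally, suppose that two functions satisfy \eqref{germ}, on two open pro-$p$ subgroups. Increase $s$ until $K$ lies in both subgroups. The two functions then solve the same unitriangular system \eqref{triang}, so they are equal. This completes the proof of Theorem \ref{range}, and with it that of Theorem \ref{main}. \qed

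\subsection{Invariant vectors}
For principal congruence subgroups, the dimension formula of \cite[Theorem 1.4]{HV} now comes with an explicit range. Put $d_\lambda=\sum_{i<i'}\lambda_i\lambda_{i'}$.

\begin{corollary}
Let $\pi$ be as in Theorem \ref{range}. For every integer $j\geq ds$,
$$\dim_R\pi^{K_j}=\sum_{\lambda}c_\pi(\lambda)\,[GL_n(k_D):P_\lambda(k_D)]\;q^{\,d\,d_\lambda(j-1)} .$$
\end{corollary}

\begin{proof}
We have $K_j\subset K$, so \eqref{germ} reduces us to $\pi=\pi_\lambda$. By \eqref{Iw}, the dimension of $\pi_\lambda^{K_j}$ is the index of $K_j(K_0\cap P_\lambda)$ in $K_0$. That index is the product of $[GL_n(k_D):P_\lambda(k_D)]$ and $[K_1\cap N_\lambda^-:K_j\cap N_\lambda^-]=q^{\,d\,d_\lambda(j-1)}$.
\end{proof}

\end{document}
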